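# A nonlinear Eyring–Kramers law for quasilinear parabolic equations with small diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin and Koralov, and later Ishii and Souganidis, found the limit at times $e^{\lambda/h}$ of the solution of a quasilinear equation with diffusion of order $h$. Their theorem requires conditions on the minimizers of the quasipotential, excludes the critical values of $\lambda$, and gives no rate. We prove, with no condition on the minimizers, that at all large times the solution is governed by a scalar ODE, in which the boundary data are replaced by a nonlinear amplitude. We compute this ODE including its prefactor. This gives the limit for every $\lambda$, the sharp rate of convergence, the asymptotic times of the jumps, and the limit when several exit points compete.

## 1. Results

### 1.1 Setting

Let $u=u^h$ be a classical solution of
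$$u_t=\mathcal N[u]:=\tfrac h2\,a(x,u):\nabla^2u+b(x,u)\cdot\nabla u\quad\text{in }(0,\infty)\times D,$$
continuous up to the parabolic boundary and equal to $g(x)$ there. In the notation of [FK], $h=\varepsilon^2$. We assume throughout:

**(A1)** $D\subset\mathbb R^d$ is a bounded smooth domain containing $0$, with outer normal $n$, and $g\in C^\infty(\bar D)$. The coefficients $a,b$ are in $C^2(\bar D\times\mathbb R)$, $a$ is symmetric positive definite, and $b\cdot n<0$ on $\partial D$.

**(A2)** $b(0,s)=0$ for all $s$, and some $\ell\in C^2(\bar D)$ with $\ell\asymp|x|^2$ satisfies $b(x,s)\cdot\nabla\ell\le-\kappa|x|^2$, where $\kappa>0$.

For $b=b(x)$, (A2) follows from the assumptions of [FK], under which the flow $x_t$ of $b$ converges exponentially to $0$. Take $\ell=\int_0^{t_0}|x_t|^2dt$ with $t_0$ large.

Put $c_0=g(0)$ and $I=[\min g-1,\max g+1]$. For $c\in I$, let $X$ be the diffusion generated by the frozen operator
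$$L^c=\tfrac h2a(x,c):\nabla^2+b(x,c)\cdot\nabla ,$$
and let $\tau$ be its exit time from $D$. The quasipotential $V^c(x)$ is the infimum of the action $S^c(\gamma)=\frac12\int|\dot\gamma-b(\gamma,c)|^2_{a^{-1}}dt$ over paths in $\bar D$ from $0$ to $x$. Let $M(c)=\min_{\partial D}V^c$, let $\mathcal A(c)\subset\partial D$ be the set of minimizers, and let $G(c)=g(\mathcal A(c))$.

### 1.2 The best previous result

The following is Theorem 3.1 of Freidlin–Koralov [FK], in the form proved by Ishii–Souganidis [IS2, Theorem 1].

> Let $b=b(x)$, and suppose that $G(c_0)$ is a single value, say greater than $c_0$. Put $c_1=\inf\{c\ge c_0:\min G(c)\le c\}$. Suppose that $\max G(c)<c$ for some $c>c_1$ arbitrarily close to $c_1$. Define
> $$\bar c(\lambda)=\min\big(\{c\in[c_0,c_1]:M(c)\ge\lambda\}\cup\{c_1\}\big).\tag{1}$$
> If $\bar c$ is continuous at $\lambda>0$, then $u(e^{\lambda/h},\cdot)\to\bar c(\lambda)$ locally uniformly in $D$.

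The case $G(c_0)<c_0$ is symmetric. If $G(c_0)=c_0$, crossing is assumed on both sides and $\bar c\equiv c_0$. The proof in [IS2] allows rougher data than (A1); we keep the regularity of [FK]. The extensions to several equilibria [FK2, KT] also work on the logarithmic scale. To my knowledge, prefactor asymptotics were previously available only for the linear problem.

### 1.3 New results

For $y\in\partial D$ put $\mu(y,s)=2|b(y,s)\cdot n|/(a(y,s)n\cdot n)$ and
$$\Gamma(y,c)=(g(y)-c)\exp\int_c^{g(y)}\left(\frac{\mu(y,c)}{\int_c^v\mu(y,s)\,ds}-\frac1{v-c}\right)dv.\tag{2}$$
The integrand is bounded, so $\Gamma$ has the sign of $g-c$. For a linear equation $\Gamma=g-c$. Let $\nu_h^c$ be the law of $X_\tau$ when $X_0=0$, and set
$$k_h(c)=\frac1{\mathbb E_0\tau},\qquad \Gamma_h(c)=\int_{\partial D}\Gamma(y,c)\,\nu_h^c(dy).$$

We need one constant from the initial layer. Write $b(x,c_0+v)=Bx+b_2(x,v)+o(|x|^2+v^2)$ with $b_2$ quadratic. Let $g_1(t,x)$ and $g_2(t,x)$ be the linear and quadratic forms in $x$ that solve
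$$\partial_tg_1=Bx\cdot\nabla g_1,\qquad \partial_tg_2=Bx\cdot\nabla g_2+b_2(x,g_1)\cdot\nabla g_1,$$
with $g=c_0+g_1(0,\cdot)+g_2(0,\cdot)+O(|x|^3)$. By (A2) the matrix $B$ is stable, so $g_1,g_2$ decay exponentially. Put
$$m=\tfrac12\int_0^\infty a(0,c_0):\nabla^2g_2\,dt .$$

**Theorem 1 (effective ODE).** Assume only (A1) and (A2). For small $\eta>0$ let $c^\pm$ solve
$$\dot c^\pm=k_h(c^\pm)\big(\Gamma_h(c^\pm)\pm\eta\big),\qquad c^\pm(0)=c_0+h(m\pm\eta).$$
For every compact $D_0\subset D$ there is $\kappa>0$ such that, for all small $h$,
$$c^-(t)-e^{-\kappa/h}\le u(t,x)\le c^+(t)+e^{-\kappa/h}\qquad\text{for all }t\ge1/h,\ x\in D_0 .$$

Call a level $c$ *stable from above* if $\limsup_{h\to0}\Gamma_h(c')<0$ for some $c'>c$ arbitrarily close to $c$. Define *stable from below* symmetrically. Consider the condition:

**(U)** There are $c_1>c_0$, stable from above, and $\eta_0>0$ such that, for every $c'\in(c_0,c_1)$,
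$$\liminf_{h\to0}\ \min\{\Gamma_h(c):c_0+h(m-\eta_0)\le c\le c'\}>0 .$$

**Theorem 2 (every time scale).** Assume (U) and define $\bar c$ by (1). Then for **every** $\lambda>0$, locally uniformly in $D$,
$$\lim_{h\to0}u(e^{\lambda/h},\cdot)=\bar c(\lambda+)=\inf\big(\{c\in[c_0,c_1]:M(c)>\lambda\}\cup\{c_1\}\big).$$
The mirror statement holds for $c_1<c_0$. If $c_0$ is stable from both sides, the limit is $c_0$.

The hypotheses in §1.2 imply those of Theorem 2. Indeed, $\Gamma$ has the sign of $g-c$, and $\nu_h^c$ concentrates on $\mathcal A(c_*)$ as $h\to0$, $c\to c_*$ [FK, Lemma 3.2(C)]. Since $\bar c$ is left-continuous, the limit at a jump is different from $\bar c(\lambda)$.

For smooth coefficients the ODE is explicit. We shall prove that $V^c$ is automatically smooth near all optimal exit paths. For $x$ near these paths, let $\gamma_x:(-\infty,0]\to\bar D$ be the optimal path from $0$ to $x$, and put
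$$\zeta=\operatorname{div}b+\tfrac12a:\nabla^2V^c+\sum_{i,j}\partial_ia_{ij}\,\partial_jV^c,\qquad K^c(x)=\sqrt{\det\nabla^2V^c(0)}\;e^{-\int_{-\infty}^0\zeta(\gamma_x(t))dt},$$
with coefficients frozen at $c$.

**Theorem 3 (prefactor).** Let $a,b$ be $C^\infty$, let $c_*\in I$, and let $O$ be a small neighbourhood of $\mathcal A(c_*)$ in $\partial D$. For $f=1$ and for $f=\Gamma(\cdot,c)$, as $h\to0$ and $c\to c_*$,
$$k_h(c)\int f\,d\nu_h^c=(2\pi h)^{-d/2}\int_O\big(f+o(1)\big)\,|b\cdot n|\,K^c\,e^{-V^c/h}\,dS .$$

Suppose in particular that $\mathcal A(c_*)$ consists of nondegenerate minima. They continue to local minima $y_i(c)$, with values $M_i(c)$ and tangential Hessians $\mathcal H_i(c)$. Laplace's method gives
$$k_h(c)\int f\,d\nu_h^c=h^{-1/2}\sum_i\big(f(y_i)+o(1)\big)A_i\,e^{-M_i(c)/h},\qquad A_i=\frac{|b\cdot n|\,K^c(y_i)}{\sqrt{2\pi\det\mathcal H_i}}.\tag{3}$$

**Theorem 4 (rates and jumps).** Let $a,b$ be $C^\infty$ and assume (U). Let $\hat c\in[c_0,c_1)$, put $\lambda=M(\hat c)$, and suppose that $M<\lambda$ on $[c_0,\hat c)$. Suppose that $\mathcal A(\hat c)$ is one nondegenerate minimum $y_1$. Put $A=A_1\Gamma(y_1,\hat c)>0$, and evaluate $M',M''$ at $\hat c$. The following hold locally uniformly in $x$.

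**(a)** If $\hat c>c_0$ and $M'>0$, then
$$u(e^{\lambda/h},x)=\hat c+\frac h{M'}\log\frac{AM'}{h^{3/2}}+o(h).$$

**(b)** If $\hat c>c_0$, $M'=0$ and $M''<0$, put $t_*=\frac hA\sqrt{2\pi/|M''|}\;e^{\lambda/h}$. With $\Phi$ the standard normal distribution function,
$$u(st_*,x)=\hat c+\sqrt{h/|M''|}\;\Phi^{-1}(s)+o(\sqrt h)\qquad(0<s<1).$$

**(c)** If $\hat c=c_0$ and $M'<0$, put $t_*=\frac{h^{3/2}}{A|M'|}e^{mM'}e^{\lambda/h}$. Then
$$u(st_*,x)=c_0+h\Big(m+\frac{\log(1-s)}{M'}\Big)+o(h)\qquad(0<s<1).$$

In (b) and (c), if also $M<\lambda$ on $(\hat c,\bar c(\lambda+))$, then $u(st_*,x)\to\bar c(\lambda+)$ for every $s>1$. Thus the whole jump occurs at time $(1+o(1))t_*$.

### 1.4 Two examples outside the previous theorem

**A continuum of exit points.** Consider $u_t=\frac h2e^u\Delta u-x\cdot\nabla u$ in the unit ball. Here $M(c)=e^{-c}$, the measure $\nu_h^c$ is uniform on the sphere, and (2) gives $\Gamma=e^{g-c}-1$. By Theorem 2, for every $g$ and all large $\lambda$,
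$$u(e^{\lambda/h},x)\longrightarrow\log\Big(\frac1{|\partial D|}\int_{\partial D}e^{g}\,dS\Big).$$
Every frozen equation selects the plain average of $g$ instead. So replacing $G(c)$ by $\int g\,d\nu_h^c$ gives the wrong limit.

**A tie at the initial level.** Let $a,b$ be smooth. Suppose that $\mathcal A(c_0)=\{y_1,y_2\}$, both nondegenerate, with $g(y_1)<c_0<g(y_2)$ and $M_1'(c_0)>M_2'(c_0)$. Both [FK] and [IS2] exclude this case. Suppose that $\min G(c)>c$ on an interval $(c_0,c_1)$, with crossing at $c_1$, and symmetrically below $c_0$. Near $c_0$ the ratio $e^{(M_1-M_2)/h}$ of the exponential weights in (3) increases with $c$. Hence (U) holds if
$$\sum_{i=1,2}A_i\,\Gamma(y_i,c_0)\,e^{-mM_i'(c_0)}>0,$$
and its mirror image holds if the sum is negative. Through $m$, the limit can therefore depend on the derivatives of $g$ at $0$.

### 1.5 Credit and conventions

Theorem 3 concerns linear operators, and its formula is not new. It goes back to Matkowsky–Schuss [MS], whose idea of testing against an adjoint WKB function we use. See [Ka, Da] for rigorous linear results and for exponential leveling. See [BR] for a formal derivation with the factor $K$, assuming smoothness of $V$. We give a proof because we need uniformity in $c$ and no hypothesis on $V$. The unstable manifold description of $V$ follows [DD]. Exponential barriers built from smoothed subsolutions are used in [IS1, IS2]. The main new ingredient is the barrier of §3.

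We use the standard Harnack and Schauder estimates [GT], the unstable manifold theorem with parameters, and Tonelli's existence and regularity theorems. Positive constants $C,\kappa$ may change from line to line and may depend on $\eta$. They do not depend on $h$, $t$, $x$ or $c\in I$. The parameter $h$ is always small.

## 2. Estimates for the frozen operator

Write $L=L^c$ and $k=k_h(c)$, and let $I'=[\min g-2,\max g+2]$. Let $r\in C^\infty(\bar D)$ be positive in $D$ and equal to the distance to $\partial D$ on a thin collar $\mathcal C=\{r\le r_0\}$, where $r_0<1/2$. On $\mathcal C\times I'$ put
$$a_n=a\nabla r\cdot\nabla r,\qquad \mu=2b\cdot\nabla r/a_n>0 .$$
Extend $\mu$ to a positive $C^2$ function on $\bar D\times I'$, and let $\xi=e^{-\mu(x,c)r(x)/2h}$. In $\mathcal C$,
$$hL\xi^s=\Big(\tfrac18a_n\mu^2s(s-2)+O(r+h)\Big)\xi^s.\tag{4}$$
Take $r_0$ so small that, for $s=\frac74,\frac52,3$, the bracket has the sign of $s-2$ and is bounded away from zero.

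Fix a smooth function $f$ on $\mathcal C\times I$. Define $T(x)=\mathbb E_x\tau$, $F=k\int f\,d\nu_h^c$, and
$$\phi=\mathbb E_xe^{-h^2\tau},\qquad q=k(\max T-T+|\log h|),\qquad w_f=\mathbb E_xf(X_\tau)-FT .$$
Then
$$L\phi=h^2\phi,\qquad Lq=k,\qquad Lw_f=F,\qquad w_f(0)=0,\qquad w_1=q-q(0).$$
On $\partial D$ we have $\phi=1$ and $w_f=f$. Write $[v]=|v|+h|\nabla v|+h^2|\nabla^2v|$.

**Lemma 5.**

(a) $e^{-C/h}\le\phi\le\xi^{7/4}+e^{-\kappa/h}$. For some $r_1\in(0,r_0)$, also $\phi\ge\frac12\xi^{5/2}$ on $\{r\le r_1\}$.

(b) $k\le Ch^2\phi$, $|w_f|\le Cq$ and $q\le C\phi$. Moreover $q\le C_Rk|\log h|$ on $\{|x|\le R\sqrt h\}$.

(c) $[\phi]+[w_f]\le C\phi$.

(d) $|w_f-f\xi^2|\le Ch$ in $\mathcal C$. For each $R$, $[w_f-f\xi^2]\to0$ uniformly on $\{r\le Rh\}$.

(e) $|\partial_cw_f|+h|\partial_c\phi|\le Ch^{-3}\phi$.

In particular $k\le e^{-\kappa/h}$.

*Proof.* **(a)** Use the maximum principle for $L-h^2$. For large $C$, the function $\exp(C(x_1-\max_{\bar D}x_1)/h)$ is a subsolution. By (4), $L\xi^{7/4}\le e^{-2\kappa/h}$ in $D$, so $\xi^{7/4}+h^{-2}e^{-2\kappa/h}$ is a supersolution. In $\mathcal C$ the function $\xi^{5/2}-\max_{r=r_0}\xi^{5/2}$ is a subsolution, which gives the last bound for small $r_1$.

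**(b)** Choose $R_0$ so that $L\ell\le-\kappa\ell$ outside the ball $\mathcal B=\{|x|\le R_0\sqrt h\}$. Let $\sigma$ be the hitting time of $\mathcal B\cup\partial D$, and let $p(x)=\mathbb P_x(X_\sigma\in\partial D)$. The supermartingale $e^{\kappa (t\wedge\sigma)}\ell(X_{t\wedge\sigma})$ gives $\mathbb E_xe^{\kappa\sigma}\le C/h$. Using the lower bound in (a), we get
$$\mathbb E_x\sigma\le C|\log h|,\qquad p\le\mathbb P_x(\tau\le h^{-2})+\mathbb P_x(\sigma>h^{-2})\le C\phi .$$
In the variable $x/\sqrt h$, the operator $L$ is uniformly elliptic with locally bounded coefficients. Harnack's inequality gives $\phi\asymp\phi(0)$ on $2\mathcal B$. Hence $\phi(x)=\mathbb E_xe^{-h^2\sigma}\phi(X_\sigma)\ge\kappa\phi(0)$ everywhere.

The strong Markov property gives $T\le(1-p)\max_{\mathcal B}T+C|\log h|$. Since $k\max T\ge1$, this implies
$$p\le Cq,\qquad \min_{\mathcal B}q\le Ck|\log h| .$$
Harnack's inequality for $Lq=k$ now gives the stated bound on $\{|x|\le R\sqrt h\}$.

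Let $\tau'=\tau\wedge h^{-2}$. As $\mathbb P_0(\tau\le h^{-2})\le e\phi(0)\le\frac12$, we have $\mathbb E_0\tau'\ge\frac12h^{-2}$. Thus $k\le2h^2$ and $q\le1+q(0)\le2$. Since $Lq\ge0$,
$$q\le2p+\max_{\mathcal B}q\le C\phi+Ck|\log h| .$$
By Dynkin's formula and $\mathbb E_0\phi(X_{\tau'})\le e\phi(0)$,
$$\tfrac12kh^{-2}\le\mathbb E_0q(X_{\tau'})\le C\phi(0)+Ck|\log h| .$$
Therefore $k\le Ch^2\phi$, and then $q\le C\phi$.

Next we prove a leveling estimate. Let $\iota\in\{0,1\}$ and $\omega=p+\iota\phi$. We claim that
$$|v|\le1,\quad|Lv|\le\iota h^2\phi\quad\Longrightarrow\quad|v-v(0)|\le C\big(\omega+\max_{2\mathcal B}\omega\big).\tag{5}$$
We have $\mathbb E_x\int_0^\sigma h^2\phi(X_t)\,dt\le\mathbb E_x\phi(X_\sigma)\le C\phi(x)$. So Dynkin's formula puts $v(x)$ within $C\omega(x)$ of the interval $v(\mathcal B)$. In particular,
$$\operatorname{osc}_{2\mathcal B}v\le\operatorname{osc}_{\mathcal B}v+C\max_{2\mathcal B}\omega .$$
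Harnack's inequality gives $\operatorname{osc}_{\mathcal B}v\le(1-\kappa)\operatorname{osc}_{2\mathcal B}v+C\max_{2\mathcal B}|Lv|$. Hence $\operatorname{osc}_{\mathcal B}v\le C\max_{2\mathcal B}\omega$, and (5) follows.

The right side of (5) is at most $Cq$ if $\iota=0$, and at most $C\phi$ if $\iota=1$. For $v=\mathbb E_xf(X_\tau)$ we have $w_f=v-v(0)+v(0)(q-q(0))$. Thus $|w_f|\le Cq$.

**(c)** In the variable $x/h$, the operator $hL$ is uniformly elliptic, with coefficients bounded in $C^1$. On balls of radius $h$ the values of $\phi$ are comparable: by Harnack's inequality away from $\partial D$, and by (a) near $\partial D$. Apply the interior and boundary Schauder estimates, using $|w_f|+|F|\le C\phi$.

**(d)** By (4), $|L(w_f-f\xi^2)|\le C(\xi^{7/4}+h^2)$ in $\mathcal C$. Also
$$hL(\xi^{7/4}+1-r)\le-\kappa(\xi^{7/4}+h).$$
The difference $w_f-f\xi^2$ vanishes on $\partial D$ and is exponentially small on $\{r=r_0\}$. The maximum principle gives the first claim.

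Now work in the variable $x/h$, on a ball of fixed radius about a boundary point. There $w_f$ is bounded in $C^{2,1/2}$. Freezing $\mu$ at the centre changes $f\xi^2$ by $O(h)$ in $C^2$ and produces a function bounded in $C^3$. Interpolation gives the second claim.

**(e)** By Schauder theory, $w_f$ and $\phi$ are $C^1$ in $c$. Denote $\partial_c$ by a prime. By (c), $|L'w_f|+|L'\phi|\le C\phi/h$.

Write $w_f'=v-F'T$, where $Lv=-L'w_f$ and $v=f'$ on $\partial D$. Comparison with $C+Ch^{-3}(1-\phi)$ gives $|v|\le Ch^{-3}$. Since $w_f'(0)=0$, we have $F'=kv(0)$. As $kT\le2$, it follows that $|w_f'|\le Ch^{-3}$ and $|Lw_f'|\le Ch^{-3}\cdot h^2\phi$. Now (5) gives $|w_f'|\le Ch^{-3}\phi$.

Finally, $(h^2-L)\phi'=L'\phi$ and $(h^2-L)(\phi\log\frac1\phi)\ge h^2\phi$. Both $\phi'$ and $\phi\log\frac1\phi$ vanish on $\partial D$. So $|\phi'|\le Ch^{-3}\phi\log\frac1\phi\le Ch^{-4}\phi$. ∎

## 3. The nonlinear barrier

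Fix $\eta>0$ and put $c^{\rm top}=\max g+1$. For $(x,c)\in\mathcal C\times I$ write $\mu_c=\mu(x,c)$. In the next lemma $z\ge0$ is an independent variable and $\xi=e^{-\mu_cz/2}$. Afterwards we set $z=r/h$.

**Lemma 6.** There is a smooth function $Y(\xi,x,c)$ on $[0,1]\times\mathcal C\times I$ such that $\mathcal U=c+\xi^2Y$ takes values in $I'$ and:

(i) $\mathcal U_{zz}+\mu(x,\mathcal U)\,\mathcal U_z\le-\kappa\xi^3$, and $Y_\xi(0,x,c)<0$;

(ii) $\mathcal U\ge g(x)+\kappa$ whenever $z=0$ or $c=c^{\rm top}$;

(iii) $f(x,c):=Y(0,x,c)\le\Gamma(x,c)+\eta$ for $x\in\partial D$.

*Proof.* For small $\delta\ge0$ consider
$$\mathcal U_z=-\int_c^{\mathcal U}\mu(x,s)\,ds+\delta\xi^3,\qquad\mathcal U(0)=g(x)+\delta.\tag{6}$$
Write $\int_c^{c+v}\mu\,ds=\mu_cv+v^2\tilde\mu(v)$, where $\tilde\mu$ is $C^1$ in $(v,x,c)$. Then (6) becomes
$$\tfrac12\mu_cY_\xi=\xi Y^2\tilde\mu(\xi^2Y)-\delta,\qquad Y(1)=g-c+\delta ,$$
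which is regular at $\xi=0$.

For $\delta=0$, $\mathcal U$ moves monotonically from $g$ to $c$. Let $\Theta(v)$ be the expression (2) with $v$ in place of $g(y)$. Then $\Theta'(v)\int_c^v\mu=\mu_c\Theta(v)$, so $\Theta(\mathcal U)=\Theta(g)\xi^2$. Since $\Theta(v)\sim v-c$ near $c$, the solution $Y$ extends to $[0,1]$ with $Y(0)=\Theta(g)$. On $\partial D$ this value is $\Gamma$.

By continuous dependence and compactness, for small $\delta>0$ the solution exists on $[0,1]$, $\mathcal U$ lies in the interior of $I'$, and (iii) holds strictly. Differentiating (6) gives $\mathcal U_{zz}+\mu(x,\mathcal U)\mathcal U_z=-\frac32\delta\mu_c\xi^3$. Also $Y_\xi(0)=-2\delta/\mu_c$. This is (i). Property (ii) holds because $\mathcal U_z>0$ whenever $\mathcal U\le c$.

It remains to make $Y$ smooth. For any $Y$,
$$\frac{\mathcal U_{zz}+\mu(x,\mathcal U)\mathcal U_z}{\xi^3}=\frac{\mu_c^2}4(3Y_\xi+\xi Y_{\xi\xi})-\frac{\mu_c}2\cdot\frac{\mu(x,c+\xi^2Y)-\mu_c}{\xi}\,(2Y+\xi Y_\xi).$$
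So (i)–(iii) survive uniformly small changes of $(Y,Y_\xi,Y_{\xi\xi})$. Replace $Y$ by a polynomial approximation in this norm. ∎

Use this $f$ in §2. By (iii),
$$F(c)\le k_h(c)(\Gamma_h(c)+\eta).\tag{7}$$
Let $\chi_0(r)$ be a smooth cutoff, equal to $1$ for $r\le r_1/2$ and to $0$ for $r\ge r_1$. Define
$$U^c=c+w_f+Z-h\phi,\qquad Z=\chi_0(r)\,\xi^2\,(Y-f).$$

**Lemma 7.** We have $U^c>g$ on $\partial D$, and $U^{c^{\rm top}}>g$ on $\bar D$. In $D$,
$$|U^c-c|\le C\phi,\qquad|\partial_cU^c-1|\le Ch^{-3}\phi,\qquad\mathcal N[U^c]\le F(c)-\tfrac12h^3\phi .$$

*Proof.* By Lemma 5, $U^c=\mathcal U+O(h)$ in $\mathcal C$ and $U^c=c+o(1)$ elsewhere. So (ii) gives the comparisons with $g$.

On $\{r\le r_1\}$ we have $[Z]+h|\partial_cZ|\le C\xi^3\le C\xi^{1/2}\phi$. With Lemma 5 this gives $[U^c-c]\le C\phi$ and the bound on $\partial_cU^c$. Since $a$ and $b$ are locally Lipschitz in $u$,
$$\mathcal N[U^c]\le F-h^3\phi+LZ+C\phi^2/h.\tag{8}$$
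We consider three regions, with $\xi_0>0$ a small constant.

*Region $r\ge r_1/2$.* Here $\xi$ and $\phi$ are exponentially small. The last two terms of (8) are $O(e^{-\kappa/h}\phi)$.

*Region $r\le r_1/2$, $\xi\le\xi_0$.* Here $Z=Y_\xi(0,x,c)\xi^3+\xi^4\tilde Y(\xi,x,c)$ with $\tilde Y$ smooth. By (4) and (i),
$$hLZ\le-\kappa\xi^3+C\xi^4 .$$
Lemma 5(a) gives $\phi^2\le\xi^{7/2}+2e^{-\kappa/h}\phi$. For small $\xi_0$, the term $-\kappa\xi^3$ absorbs $C\xi^4+C\xi^{7/2}$. Thus $LZ+C\phi^2/h\le\frac12h^3\phi$.

*Region $\xi\ge\xi_0$.* Here $r\le Ch$, and Lemma 5(c),(d) give $[U^c-\mathcal U]=o(1)$. Hence
$$h\mathcal N[U^c]=\tfrac12a_n(x,\mathcal U)\big(\mathcal U_{zz}+\mu(x,\mathcal U)\mathcal U_z\big)+o(1)\le-\kappa\xi_0^3 .$$
This suffices, since $F$ and $h^3\phi$ tend to zero. ∎

## 4. Proof of Theorem 1

Put $E(x)=e^{-\kappa_0r(x)/h}$, where $\kappa_0=\frac12\min\mu$.

**Lemma 8.** For $1/h\le t\le e^{\kappa/h}$ we have $|u(t,x)-c_0-hm|\le\frac12\eta h+CE(x)$.

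*Proof.* Let $P=\partial_t-\frac h2a(x,u):\nabla^2-b(x,u)\cdot\nabla$, regarded as a linear operator. Then $Pu=0$ and $\min g\le u\le\max g$. The choice of $\kappa_0$ gives $PE\ge0$ in $\mathcal C$, so $PE\ge-e^{-2\kappa/h}$ in $D$.

Let $\varrho=(\ell+h)^{1/2}$. By (A2) there is $\alpha>0$ such that $P\varrho^s\ge2\alpha\varrho^s-Ch^{s/2}$ for $s=1,2,3$. Take $\alpha$ so small that the coefficients of $g_1,g_2$ are $O(e^{-\alpha t})$. For large $C_1$, the functions
$$Q_s=e^{-\alpha t}\varrho^s+C_1h^{s/2}(1-e^{-\alpha t})+E+te^{-2\kappa/h}$$
satisfy $PQ_s\ge\alpha e^{-\alpha t}\varrho^s$. Also $Q_s\ge\varrho^s$ at $t=0$, $Q_s\ge1$ on $\partial D$, and $Q_s\le C\varrho^s$ for $t\le e^{\kappa/h}$. We apply the maximum principle three times on this time interval.

First, $|u-c_0|\le CQ_1\le C\varrho$.

Second, $Pg_1=(Bx-b(x,u))\cdot\nabla g_1=O(e^{-\alpha t}\varrho^2)$. So $|u-c_0-g_1|\le CQ_2\le C\varrho^2$.

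Third, let $v=c_0+g_1+g_2+\frac h2\int_0^ta(0,c_0):\nabla^2g_2\,dt'$. Then
$$Pv=\big(Bx+b_2(x,g_1)-b(x,u)\big)\cdot\nabla g_1+\big(Bx-b(x,u)\big)\cdot\nabla g_2+\tfrac h2\big(a(0,c_0)-a(x,u)\big):\nabla^2g_2 .$$
The first two steps give $|Pv|\le e^{-\alpha t}(\delta\varrho^2+C_\delta\varrho^3)$ for every $\delta>0$. Therefore $|u-v|\le C\delta Q_2+C_\delta Q_3$. For $t\ge1/h$ this yields
$$|u-c_0-hm|\le C\delta h+C_\delta(h^{3/2}+E),$$
with $C$ independent of $\delta$. Take $\delta$ small. ∎

*Proof of Theorem 1.* We prove the upper bound; the lower bound follows by applying it to $-u$. For small $\eta$, the sign of $\Gamma$ keeps $c^\pm$ inside $I$.

Fix a large $N\ge7$ and put
$$c(t)=\max\{c^+(t),\ c^{\rm top}-h^Nt\}.$$
Since $\dot c^+$ is exponentially small, the two branches meet at a single time $t_1\le Ch^{-N}$.

We claim that $u(t,x)<U^{c(t)}(x)$ for all $t$ and $x$. By Lemma 7 this holds on the parabolic boundary. Suppose there is a first contact, at $t>0$ and $x\in D$. There $u=U$, $\nabla u=\nabla U$ and $\nabla^2u\le\nabla^2U$. With $\dot c$ denoting the left derivative,
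$$\dot c\,\partial_cU\le u_t=\mathcal N[u]\le\mathcal N[U]\le F(c)-\tfrac12h^3\phi .$$
Since $|\dot c|\le h^7$, Lemma 7 gives
$$\dot c\le F(c)-\tfrac14h^3\phi(x).\tag{9}$$
If $t>t_1$, this contradicts (7).

If $t\le t_1$, then (9) gives $\phi(x)\le8h^{N-3}$. For large $N$, Lemma 5(a) then forces $E(x)\le h^2$, and Lemma 7 gives $U\ge c(t)-h^2$. There are two cases.

- If $t\le1/h$, then $c(t)-h^2>\max g\ge u$.
- If $1/h\le t\le t_1$, then $c(t)-h^2\ge c_0+h(m+\eta)-2h^2>u$ by Lemma 8.

Both contradict contact, so the claim holds.

For $t\ge t_1$ we obtain $u\le c^+(t)+C\phi$, and $\phi$ is exponentially small on $D_0$. For $1/h\le t\le t_1$, Lemma 8 gives $u\le c^+(t)$ on $D_0$ directly. ∎

## 5. The quasipotential near optimal exit paths

Let $H^c(x,p)=\frac12ap\cdot p+b\cdot p$; from now on $p$ denotes momentum. Extend $a,b,\ell$ to a slightly larger domain $D'$ on which the assumptions persist for $c\in I'$.

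Along any path, $\frac d{dt}\ell(\gamma)\le-\kappa|\gamma|^2+C|\dot\gamma-b|^2$. So a path starting at $x$ satisfies
$$\int|\gamma|^2dt\le C\big(S^c(\gamma)+|x|^2\big).\tag{10}$$
Since $|b(x,c)-b(x,c')|\le C|c-c'||x|$, it follows that $V^{c'}\le(1+C|c-c'|)V^c$. Hence $V^c(x)$ is jointly continuous and $M$ is Lipschitz.

Fix $c_*\in I$ and put $M_*=M(c_*)$. Let $W(x)$ be the infimum of $S^{c_*}$ over paths from $x$ to $\partial D$, extended by zero outside $D$. Then $W$ is Lipschitz, $W(0)=M_*$, and $V^{c_*}+W\ge M_*$. The compact set
$$\mathcal Z=\{x\in\bar D:V^{c_*}(x)+W(x)=M_*\}$$
contains $0$ and meets $\partial D$ exactly in $\mathcal A(c_*)$.

**Lemma 9.** For each $\delta>0$, if $h$ and $|c-c_*|$ are small, then $\phi\le\exp\big((\delta-\min(W,M_*))/h\big)$.

*Proof.* Dynamic programming gives $H^{c_*}(x,-\nabla W)\le0$ almost everywhere. Let $W_\theta$ be the mollification of $W$ at scale $\theta^2$. By convexity, $H^c(x,-\nabla W_\theta)\le C\theta^2$ for $|c-c_*|\le\theta^2$.

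Fix $\kappa_1>0$ such that $H^c(x,\kappa_1\nabla\ell)\le-\kappa|x|^2$. Then $\psi=-(1-\theta)W_\theta+\theta\kappa_1\ell$ satisfies
$$\psi=-W+O(\theta),\qquad H^c(x,\nabla\psi)\le C\theta^2-\kappa\theta|x|^2 .$$
For small $h$ we get $Le^{\psi/h}\le0$ where $|x|^2\ge C\theta$, and $Le^{\psi/h}\le h^{-1}e^{(C\sqrt\theta-M_*)/h}$ elsewhere. The maximum principle gives
$$\phi\le e^{(\psi+C\theta)/h}+h^{-3}e^{(C\sqrt\theta-M_*)/h}.$$
Take $\theta$ small. ∎

**Lemma 10.** Near $\mathcal Z\times\{c_*\}$, the gradient $\nabla V^c(x)$ exists and is $C^1$ in $(x,c)$. If $a,b$ are $C^\infty$, so is $V$. In this neighbourhood,
$$H^c(x,\nabla V^c)=0,\qquad V^c\asymp|\nabla V^c|^2\asymp|x|^2,\qquad\zeta(0)=0 .$$
On $\mathcal A(c_*)$ we have $\nabla V^{c_*}=\mu n$. For $(x,c)$ near $\mathcal Z\times\{c_*\}$, the optimal path to $x$ is unique, stays near $\mathcal Z$, and solves $\dot\gamma=\beta(\gamma)$, where $\beta=b+a\nabla V^c$. The origin is a hyperbolic source of $\beta$.

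*Proof.* Until Step 5, allow paths in $\overline{D'}$ in the definition of $V$, and define $\mathcal Z$ accordingly. This does not change $M$.

*Step 1: near the origin.* Let $B_c=\nabla_xb(0,c)$, and let $\Sigma>0$ solve $B_c\Sigma+\Sigma B_c^T+a(0,c)=0$. The point $(0,0)$ is hyperbolic for the Hamiltonian flow, with unstable space $\{x=\Sigma p\}$. Its local unstable manifold is Lagrangian and lies in $\{H=0\}$. It is therefore a graph $p=\nabla V_0^c(x)$ of the stated regularity, with $V_0(0)=0$ and $\nabla^2V_0(0)=\Sigma^{-1}$.

The identity
$$\tfrac12|\dot\gamma-b|^2_{a^{-1}}=\tfrac d{dt}V_0(\gamma)+\tfrac12|\dot\gamma-b-a\nabla V_0|^2_{a^{-1}}$$
shows that $V=V_0$ on a small sublevel set $N_c=\{V_0^c\le s_0\}$. The equation for $\Sigma$ gives $\zeta(0)=\operatorname{tr}B_c+\frac12a:\Sigma^{-1}=0$ and $\nabla\beta(0)=-\Sigma B_c^T\Sigma^{-1}$.

*Step 2: optimal paths.* Suppose $V^c(x)\le M(c)+\kappa$ with $\kappa$ small. Almost minimizing paths stay in a fixed compact subset of $D'$, because crossing the shell $D'\setminus D$ against the drift has a fixed positive cost. By (10), their duration after the last visit to $N_c$ is bounded by a constant $t_0$.

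Tonelli's existence theorem and Step 1 therefore give an optimal path on $(-\infty,0]$. By Tonelli's regularity theorem, its lift $(\gamma,a^{-1}(\dot\gamma-b))$ is a Hamiltonian orbit. Its endpoint is
$$(x,p)=\Xi^c(z),\qquad z=\gamma(-t_0)\in N_c ,$$
where $\Xi^c(z)$ is the time-$t_0$ image of $(z,\nabla V_0^c(z))$ under the Hamiltonian flow. The map $\Xi^c$ is an injective immersion.

Call such a $z$ *optimal* for $(x,c)$. By continuity of $V$, limits of optimal points are optimal. We have $H^c(x,p)=0$, and $p\ne0$ if $x\ne0$, since $\{p=0\}$ is invariant. Adding $(1+t)(x'-x)$ to the path on $[-1,0]$ gives, for $x'$ near $x$ and with uniform constants,
$$V(x')\le V(x)+p\cdot(x'-x)+C|x'-x|^2.\tag{11}$$

*Step 3: a lower bound.* Let $c=c_*$ and $x_*\in\mathcal Z\setminus\{0\}$. We show that all optimal paths to $x_*$ have the same final momentum $p_*$, and that
$$V(x')\ge V(x_*)+p_*\cdot(x'-x_*)-C|x'-x_*|^2\qquad(x'\in\bar D\text{ near }x_*).\tag{12}$$

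Suppose first that $x_*\in D$. Since $W(x_*)<W(0)$, almost minimizing paths for $W(x_*)$ avoid a neighbourhood of $0$. By (10) their durations are bounded, so a minimizer exists. Perturbing its initial piece gives a bound of the form (11) for $W$ at $x_*$. As $V\ge M_*-W$, with equality at $x_*$, we obtain (12) for some $p_*$. Comparison with (11) forces $p=p_*$.

Suppose now that $x_*\in\partial D$. Since $V\ge M_*$ on $\partial D$, (11) shows that $p$ is normal. Then $H=0$ and $p\ne0$ give $p=p_*:=\mu n$. The vector $v=b+ap_*$, evaluated at $x_*$, has $v\cdot n=|b\cdot n|>0$ and $\frac12|v-b|^2_{a^{-1}}=\mu\,v\cdot n$. Moving from $x'$ with constant velocity $v$ until $\partial D$ is reached gives
$$W(x')\le\mu(x_*,c_*)\,r(x')+C|x'-x_*|^2\le-p_*\cdot(x'-x_*)+C|x'-x_*|^2 .$$
Again (12) follows.

In both cases there is a unique optimal point $z_*$ for $(x_*,c_*)$.

*Step 4: no conjugate points.* Let $e$ be a unit vector, pointing strictly inward if $x_*\in\partial D$. Put $x_j=x_*+e/j$, and choose optimal points $z_j$ with final momenta $p_j$. Then $z_j\to z_*$.

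Take $x'$ on the sphere $|x'-x_j|=\kappa/j$, which lies in $D$ for small $\kappa$ and large $j$. Combine (11) at $x_j$, (11) at $x_*$, and (12). The result is
$$(p_*-p_j)\cdot(x'-x_j)\le C/j^2 .$$
Hence $|p_j-p_*|\le C/j$. Since $\Xi$ is an immersion, $|z_j-z_*|\le C/j$. So $e$ is in the range of the differential at $z_*$ of the position component of $\Xi$. These vectors $e$ span $\mathbb R^d$, so that differential is invertible.

For $(x,c)$ near $(x_*,c_*)$, all optimal points are near $z_*$. By the implicit function theorem the optimal point is unique, and it and $p$ are $C^1$ (respectively $C^\infty$) in $(x,c)$. By (11), $\nabla V=p$. In the smooth case $V$, being the action of the corresponding orbit, is smooth in $(x,c)$.

*Step 5: conclusion.* An optimal path to a point of $\mathcal Z$ lies in $\mathcal Z$, by the triangle inequality for $W$. Along a nonconstant optimal path $V$ increases strictly. So the path can meet $\partial D$ only at its endpoint, where it is transversal by Step 3.

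By continuity, optimal paths to nearby points of $\bar D$, for $c$ near $c_*$, stay in $\bar D$ and near $\mathcal Z$. The two definitions of $V$ therefore agree near $\mathcal Z$. Elsewhere the original $V$ is at least as large, so both give the same set $\mathcal Z$. Initial pieces of optimal paths are optimal, so $\dot\gamma=\beta(\gamma)$. ∎

## 6. The exit rate, and the proof of Theorem 3

Let $h\to0$ and $c\to c_*$, and write $V=V^c$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ near $\mathcal Z$ and supported where Lemma 10 applies. Put
$$\mathcal I=\int_{\partial D}\chi e^{-V/h}dS .$$
Since $V$ is $C^2$ near its boundary minima,
$$\mathcal I\ge\kappa h^{(d-1)/2}e^{-M(c)/h}.\tag{13}$$
Because $H(x,\nabla V)=0$, the formal adjoint of $L$ satisfies $L^*(Je^{-V/h})=e^{-V/h}\,\mathcal TJ$, where
$$\mathcal TJ=-\beta\cdot\nabla J-\zeta J+\tfrac h2\sum_{i,j}\partial_{ij}(a_{ij}J).$$
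Also
$$\beta\cdot\nabla V=\tfrac12a\nabla V\cdot\nabla V\ge\kappa V.\tag{14}$$

Let $J$ be $C^2$, with bounds independent of $h$ away from the origin. Let $v=w_f$, or let $v=q$ and $f=1$. In either case $Lv=F$. We claim that
$$F\int_D\chi Je^{-V/h}=\int_D\chi\,v\,(\mathcal TJ)\,e^{-V/h}+\int_{\partial D}\chi f|b\cdot n|Je^{-V/h}dS+o(\mathcal I).\tag{15}$$

To prove this, apply Green's formula with $\rho=\chi Je^{-V/h}$:
$$\int_D(\rho Lv-vL^*\rho)=\int_{\partial D}\Big(\tfrac h2\rho\,a\nabla v+v\big(b\rho-\tfrac h2\operatorname{div}(a\rho)\big)\Big)\cdot n\,dS .$$

- On the support of $\nabla\chi$ we have $V+\min(W,M_*)\ge M_*+\kappa$. Since $|v|\le C\phi$, Lemma 9 and (13) show that all terms containing derivatives of $\chi$ are $o(\mathcal I)$.
- By Lemma 5(d), $\frac h2a\nabla v\cdot n=f|b\cdot n|+o(1)$ on $\partial D$.
- The remaining boundary integrand is $\chi v\big(J(b+\frac12a\nabla V)\cdot n+O(h)\big)e^{-V/h}$. The probability measure $\chi e^{-V/h}dS/\mathcal I$ concentrates on $\mathcal A(c_*)$, where $(b+\frac12\mu an)\cdot n=0$. So this term is $o(\mathcal I)$.

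This proves (15).

**Proposition 11.** Under (A1) and (A2), uniformly in $c\in I$,
$$h\log k_h(c)\to-M(c),\qquad k_h(c)\,e^{M(c)/h}\to\infty .$$

*Proof.* By compactness it suffices to let $c\to c_*$. The upper bound on $h\log k$ follows from $k\le Ch^2\phi(0)$ and Lemma 9.

For the lower bound take $J=(V+h)^{-1/4}e^{-\Lambda V}$. By (14),
$$\frac{\mathcal TJ}J\ge\kappa\frac V{V+h}+\kappa\Lambda V-|\zeta|-\frac{C_\Lambda h}{V+h}.$$
As $\zeta$ is continuous and vanishes at $0$, we can fix $\Lambda$ with $|\zeta|\le\kappa/2+\kappa\Lambda V$. Then $\mathcal TJ\ge-CJ$ everywhere, and $\mathcal TJ\ge0$ where $V\ge Rh$, for a large constant $R$.

Apply (15) with $v=q$, and use Lemma 5(b) on $\{V\le Rh\}$. This gives
$$\mathcal I\le Ck|\log h|\,h^{d/2-1/4}.$$
By (13), $ke^{M(c)/h}\ge\kappa h^{-1/4}/|\log h|\to\infty$. ∎

*Proof of Theorem 3.* The backward flow of $\beta$ converges exponentially to $0$, with all its derivatives in $(x,c)$, and $\zeta(0)=0$. So $K=K^c$ is smooth and positive, and $\beta\cdot\nabla K+\zeta K=0$. Thus
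$$\mathcal TK=O(h),\qquad\mathcal T(KV)\le-\kappa V+Ch .$$
Put $S_i=\int_D\chi\,q\,V^ie^{-V/h}$ for $i=0,1$. With $v=q$ and $J=KV$, the left side of (15) is nonnegative. Hence
$$S_1\le ChS_0+C\mathcal I .$$
Splitting $S_0$ at $V=Rh$ and using Lemma 5(b), we get
$$hS_0\le S_1/R+C_R\,h|\log h|\;kh^{d/2}.$$
Since $R$ is arbitrary, these two inequalities give $hS_0=o(\mathcal I+kh^{d/2})$.

Now use (15) with $v=w_f$ and $J=K$. We have $|w_f|\le Cq$, and Laplace's method gives $\int_D\chi Ke^{-V/h}\sim(2\pi h)^{d/2}$. Therefore
$$(2\pi h)^{d/2}\,k\int f\,d\nu_h^c=\int_{\partial D}\chi f|b\cdot n|Ke^{-V/h}dS+o(\mathcal I+kh^{d/2}).$$
The case $f=1$ shows that $kh^{d/2}\asymp\mathcal I$, so the error is $o(\mathcal I)$. Replacing $\chi$ by the indicator of $O$ also costs $o(\mathcal I)$. For smooth coefficients $\Gamma$ is smooth, so $f=\Gamma$ is admissible. ∎

## 7. Proofs of Theorems 2 and 4

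*Proof of Theorem 2.* By Theorem 1 it suffices to bound $c^\pm(e^{\lambda/h})$.

*Upper bound.* There are levels $c'>\bar c(\lambda+)$, arbitrarily close to $\bar c(\lambda+)$, at which either $M(c')>\lambda$ or $\limsup\Gamma_h(c')<0$. In the first case, Proposition 11 shows that $c^+$ needs time at least $e^{(\lambda+\kappa)/h}$ to cross a small interval ending at $c'$. In the second case, for small $\eta$ it never crosses $c'$. Thus $c^+(e^{\lambda/h})\le c'$.

*Lower bound.* By (U), for small $\eta$ we have $\dot c^-(0)>0$. The equation is autonomous, so $c^-$ is increasing. This settles the case $\bar c(\lambda+)=c_0$.

Otherwise fix $c'\in(c_0,\bar c(\lambda+))$. Then $M\le\lambda$ on $[c_0,c']$. Since $M$ is Lipschitz and $c^-(0)=c_0+O(h)$, we have $M\le\lambda+Ch$ on $[c^-(0),c']$. For small $\eta$, (U) gives $\Gamma_h-\eta\ge\kappa$ on this interval. By Proposition 11, the time $c^-$ needs to reach $c'$ is
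$$\int_{c^-(0)}^{c'}\frac{dc}{k_h(c)(\Gamma_h(c)-\eta)}=o(e^{\lambda/h}).$$
So $c^-(e^{\lambda/h})\ge c'$.

The mirror statement follows by considering $-u$. If $c_0$ is stable from both sides, then $c^\pm$ are trapped between levels arbitrarily close to $c_0$. ∎

*Proof of Theorem 4.* By Lemma 10 and nondegeneracy, $M$ is smooth near $\hat c$. Let $t^\pm(c)$ be the time at which $c^\pm$ reaches $c$. By (3), as $c\to\hat c$,
$$\frac{dt^\pm}{dc}=\big(1+O(\eta)+o(1)\big)\frac{\sqrt h}A\,e^{M(c)/h},$$
where the constant in $O(\eta)$ does not depend on $\eta$. By Proposition 11 and (U), compact ranges of levels below $c_1$ on which $M<\lambda$ are crossed in time at most $e^{(\lambda-\kappa)/h}$.

Integrate, using Taylor's formula for $M$ at $\hat c$. For fixed $\theta$ we obtain the following values, each up to an error $O(\eta)+o(1)$.

- In case (a), at the level $c=\hat c+\frac h{M'}\big(\log(AM'h^{-3/2})+\theta\big)$, we have $t^\pm(c)e^{-\lambda/h}=e^\theta$. Here we use $(c-\hat c)^2=o(h)$.
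- In case (b), at the level $c=\hat c+\theta\sqrt{h/|M''|}$, we have $t^\pm(c)/t_*=\Phi(\theta)$.
- In case (c), at the level $c=c_0+h(m+\theta)$ with $\theta>\eta$, we have $t^\pm(c)/t_*=1-e^{M'\theta}$.

Each right side is continuous and strictly increasing in $\theta$. Invert these relations, apply Theorem 1, and let first $h\to0$ and then $\eta\to0$. This proves the three expansions.

Finally, in (b) and (c) suppose that $M<\lambda$ on $(\hat c,\bar c(\lambda+))$. For each fixed $c'$ in this interval, the same integration gives $t^-(c')=(1+O(\eta)+o(1))t_*$. Hence $\liminf u(st_*,x)\ge\bar c(\lambda+)$ for $s>1$. Since $st_*\le e^{\lambda/h}$ for small $h$ and $c^+$ is increasing, the upper bound in the proof of Theorem 2 gives the reverse inequality. ∎
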